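\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\FP}{\mathrm{FPois}_{\g}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cc}[1]{\overline{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
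\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\title{Classification of Star Products with Symmetries up to\\
Equivariant Morita Equivalence on Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify star products with a Lie algebra action on an arbitrary Poisson
manifold up to equivariant Morita equivalence. No invariant connection and no
momentum map are assumed, and the action may have quantum corrections. Two such
star products are equivalent exactly when their equivariant Kontsevich classes
differ by a diffeomorphism and an integral $B$-field. For Hermitian star
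products the ring-theoretic, the $^*$- and the strong equivalence agree. In the
symplectic case we obtain a cohomological criterion which contains the theorem
of Jansen, Neumaier, Schaumann and Waldmann. An example shows that their
criterion does not carry over literally to Poisson manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide when two star products carrying an action
of a Lie algebra $\g$ are $\g$-equivariantly Morita equivalent, without any
restriction on the Poisson structure or on the action.

In the absence of symmetries the answer is known. On a symplectic manifold $M$,
two star products are Morita equivalent iff, up to a symplectomorphism, their
characteristic classes $c(\star)$ differ by an element of
$2\pi\I\,\HdR^2(M,\Z)$ \cite{BW02}. On a Poisson manifold, Bursztyn, Dolgushev
and Waldmann \cite{BDW} showed that the Kontsevich classes have to be related by
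a diffeomorphism and an integral $B$-field, following ideas of Jur\v{c}o, Schupp
and Wess \cite{JSW}.

The equivariant problem was solved by Jansen, Neumaier, Schaumann and Waldmann
\cite[Thm.~1.1]{JNSW} under two hypotheses: $M$ is symplectic, and the action
preserves a connection. Their condition is that, up to an equivariant
symplectomorphism, the difference of the invariant characteristic classes of
\cite{BBG} is $2\pi\I$-integral and comes from equivariant cohomology. They pose
the Poisson case as an open problem and propose to treat it with an invariant
connection and Dolgushev's equivariant formality theorem \cite{Do}. Since then,
star products with quantum momentum maps have been classified up to equivalence
in the symplectic case \cite{RW} and in the Poisson case \cite{ENST}. To our
knowledge the Morita problem has remained open.

We remove both hypotheses. There are two difficulties. Without an invariant
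connection, no equivariant formality morphism is available. And even if $M$ has
an invariant connection, the line bundle underlying an equivariant equivalence
bimodule need not have one, see Example~\ref{ex:torus}. Both difficulties
disappear if the action is allowed to be deformed and to close only up to inner
derivations. Thus we consider \emph{quantum triples} $\bA=(\star,\rho,\phi)$,
where $\star$ is a star product, $\rho$ is a linear map from $\g$ to its
derivations, and $\phi$ is a two-cochain of $\g$ with values in
$C^\infty(M)[[\lambda]]$ such that
\begin{equation}\label{eq:triple}
 [\rho_\xi,\rho_\eta]-\rho_{[\xi,\eta]}=\ad\phi(\xi,\eta)
 \quad\text{and}\quad \D_\rho\phi=0 .
\end{equation}
A star product which is invariant under an action $\sigma$ of $\g$ by vector
fields is the triple $(\star,\sigma,0)$. \emph{Poisson triples}
$\Pi=(\pi,\rho,\phi)$ are defined by the same equations, with a formal Poisson
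structure $\pi$ in place of $\star$. Formality assigns to every quantum triple
an equivalence class $\kappa(\bA)$ of Poisson triples, its \emph{equivariant
Kontsevich class}. A closed two-form $B$ acts on Poisson triples by
\begin{equation}\label{eq:Bfield}
 e^B(\pi,\rho,\phi)=\bigl(\pi^B,\ S\rho,\ \phi+B(\rho,S\rho)\bigr),
 \qquad S=(1+\pi^\sharp B^\flat)^{-1},\quad (\pi^B)^\sharp=S\pi^\sharp .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a connected manifold and $\g$ a real Lie algebra. Let $\bA$ and
$\bA'$ be quantum triples on $M$, for instance two $\g$-invariant star products.
\begin{enumerate}
\item $\bA$ and $\bA'$ are $\g$-equivariantly Morita equivalent if and only if
there are a diffeomorphism $\Psi$ of $M$ and a closed two-form $B$ with
$[B]\in2\pi\I\,\HdR^2(M,\Z)$ such that
\begin{equation}\label{eq:main}
 \Psi^*\kappa(\bA')=e^B\kappa(\bA).
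\end{equation}
Any such $\Psi$ intertwines the classical Poisson brackets and the classical
actions.
\item If $\bA$ and $\bA'$ are Hermitian, the same condition characterizes
$\g$-equivariant $^*$-Morita equivalence and $\g$-equivariant strong Morita
equivalence.
\end{enumerate}
\end{theorem}

The theorem also applies to actions on deformed endomorphism algebras of vector
bundles, the other direction suggested in \cite{JNSW}, see
Corollary~\ref{cor:orbits}. On a symplectic manifold the criterion can be stated
without formality. The obstruction to a quantum momentum map is then a class
$e(\bA)$ in $\mathrm H^1(\g,\HdR^1(M))\oplus\mathrm H^2(\g)$ with coefficients
in $\lambda^{-1}\C[[\lambda]]$, and it is the only new invariant.

\begin{theorem}\label{thm:symplectic}
Let $\bA$ and $\bA'$ be quantum triples whose star products quantize a connected
symplectic manifold $(M,\omega)$. They are $\g$-equivariantly Morita equivalent
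if and only if there is a symplectomorphism $\Psi$, intertwining the classical
actions, with
\[
 \Psi^*c(\star')-c(\star)\in2\pi\I\,\HdR^2(M,\Z)
 \quad\text{and}\quad \Psi^*e(\bA')=e(\bA).
\]
\end{theorem}

With an invariant connection this reduces to \cite[Thm.~1.1]{JNSW}, see
Remark~\ref{rem:JNSW}.

Several ideas in the proof come from earlier work. The Maurer--Cartan
description of triples is the Lie algebra analogue of the tight families of
Kontsevich \cite{Ko01} and \v{S}evera \cite{Se}, where differential forms on a
parameter space replace the cochains of $\g$. Sharygin \cite{Sh} observed that
formality produces actions up to inner derivations; see also \cite{Gao} for the
quantization of symplectic vector fields. The first component of
\eqref{eq:Bfield} is the gauge transformation of \cite{SW}. Writing it locally
as a gauge flow and gluing the quantized flows is the method of \cite{JSW,BDW}.
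The main new step, Proposition~\ref{prop:key}, carries the action and its
curvature through this gluing.

We leave two questions open. We do not treat actions of Lie groups, where
$\pi_0$ and $\pi_1$ of the group will contribute. Also, we do not decide whether
on a symplectic manifold a differential star product which is invariant under
an \emph{undeformed} action forces an invariant connection. For deformed
actions, and on Poisson manifolds, it does not (Example~\ref{ex:noconn}).

Section~\ref{sec:prelim} sets up equivariant Morita theory for actions up to
inner derivations. The class $\kappa$ is constructed in
Section~\ref{sec:class}, and $B$-fields are quantized to equivariant bimodules
in Section~\ref{sec:B}. Section~\ref{sec:EME} contains the proofs of the two
theorems and a discussion of invariant connections.

\section{Preliminaries on twisted actions and Morita theory}\label{sec:prelim}

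Algebras are unital $\C[[\lambda]]$-algebras. Bimodules and the maps between
algebras or bimodules are $\C[[\lambda]]$-linear. Functions, forms and
multivector fields are complex-valued. The Lie algebra $\g$ may have any
dimension, and $C^p(\g,V)=\Hom_\R(\bigwedge^p\g,V)$. For a linear map
$\rho\colon\g\to\End(V)$ and cochains $a$, $\phi$ of degree one and two we put
\begin{align*}
 R^\rho(\xi,\eta)&=[\rho_\xi,\rho_\eta]-\rho_{[\xi,\eta]},\\
 (\D_\rho a)(\xi,\eta)&=\rho_\xi a(\eta)-\rho_\eta a(\xi)-a([\xi,\eta]),\\
 (\D_\rho\phi)(\xi,\eta,\zeta)&=\textstyle\sum_{\mathrm{cycl}}
 \bigl(\rho_\xi\phi(\eta,\zeta)-\phi([\xi,\eta],\zeta)\bigr).
\end{align*}
The Chevalley--Eilenberg differential with trivial coefficients is denoted by
$\D_\g$. If $V$ has a bracket, we write $a^2(\xi,\eta)=[a(\xi),a(\eta)]$.

\subsection{Twisted actions and equivariant bimodules}

\begin{definition}
A \emph{twisted action} on an algebra $\A$ is a linear map
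$\rho\colon\g\to\operatorname{Der}(\A)$ together with $\phi\in C^2(\g,\A)$
satisfying \eqref{eq:triple}. Let $(\rho',\phi')$ be a twisted action on $\B$.
An \emph{equivariant} $(\B,\A)$-bimodule is a bimodule $\E$ with a linear map
$\nabla\colon\g\to\End_{\C[[\lambda]]}(\E)$ such that
\begin{align}
 \nabla_\xi(xf)&=(\nabla_\xi x)f+x\,\rho_\xi(f),\label{eq:right}\\
 \nabla_\xi(f'x)&=\rho'_\xi(f')\,x+f'\,\nabla_\xi x,\label{eq:left}\\
 R^\nabla(\xi,\eta)x&=\phi'(\xi,\eta)\,x-x\,\phi(\xi,\eta)\label{eq:curv}
\end{align}
for $x\in\E$, $f\in\A$, $f'\in\B$. If there is such an $\E$ which is an
equivalence bimodule, the algebras are \emph{$\g$-equivariantly Morita
equivalent}.
\end{definition}

For $\phi=0$ and $\phi'=0$ this is the notion of \cite{JW,JNSW} for the
enveloping algebra of $\g$. The additive group $C^1(\g,\A)$ acts on twisted
actions by
\begin{equation}\label{eq:inner}
 a\cdot(\rho,\phi)=\bigl(\rho+\ad a,\ \phi+\D_\rho a+a^2\bigr).
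\end{equation}
Unlike actions, twisted actions can always be moved across an equivalence
bimodule.

\begin{lemma}\label{lem:transport}
Let $\E$ be an equivalence $(\B,\A)$-bimodule and $(\rho,\phi)$ a twisted action
on $\A$.
\begin{enumerate}
\item There is a $\nabla$ satisfying \eqref{eq:right}. For each such $\nabla$
there is a unique twisted action $(\rho',\phi')$ on $\B$ making $(\E,\nabla)$
equivariant.
\item The other solutions of \eqref{eq:right} are the maps $x\mapsto\nabla x+bx$
with $b\in C^1(\g,\B)$. They yield $b\cdot(\rho',\phi')$.
\item For $a\in C^1(\g,\A)$, the map $x\mapsto\nabla x-xa$ makes $\E$
equivariant for $(\rho',\phi')$ and $a\cdot(\rho,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\E=P\A^n$ with an idempotent $P$. Then $P\circ\rho_\xi$ satisfies
\eqref{eq:right}. For any solution $\nabla$, the maps
\[
 x\mapsto\nabla_\xi(f'x)-f'\nabla_\xi x
 \quad\text{and}\quad
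 x\mapsto R^\nabla(\xi,\eta)x+x\phi(\xi,\eta)
\]
are right $\A$-linear. Since $\End_\A(\E)=\B$, they define $\rho'_\xi(f')$ and
$\phi'(\xi,\eta)$. Right multiplications commute with $\B$, so
$R^{\rho'}=\ad\phi'$. The Jacobi identity for the $\nabla_\xi$ reads
$(\D_{\rho'}\phi')x-x(\D_\rho\phi)=0$, so $\D_{\rho'}\phi'=0$. Two solutions of
\eqref{eq:right} differ by right $\A$-linear maps. Finally, replacing $\nabla x$
by $\nabla x+bx-xa$ adds $\ad b$ to $\rho'$, adds $\ad a$ to $\rho$, and adds
$(\D_{\rho'}b+b^2)x-x(\D_\rho a+a^2)$ to $R^\nabla x$.
\end{proof}

Tensor products of equivariant bimodules are equivariant for
$\nabla\otimes1+1\otimes\nabla$, so equivariant Morita equivalence is
transitive. It is also symmetric. Indeed, transport $(\rho',\phi')$ back to $\A$
along $\E^{-1}$. Part \textit{ii.)}, applied to $\E^{-1}\otimes_\B\E\cong\A$,
shows that the result is some $a\cdot(\rho,\phi)$, and $a$ can be absorbed into
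the connection on $\E^{-1}$.

\subsection{Star products and deformed line bundles}

A star product is a unital associative product
$f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$ on $C^\infty(M)[[\lambda]]$ with
bidifferential $C_r$ and unit $1$. We denote the algebra by $\A$ and its
sections over an open set $U$ by $\A(U)$. The classical bracket is given by
$[f,g]_\star=\I\lambda\{f,g\}_{\mathrm{cl}}+O(\lambda^2)$. A \emph{quantum
triple} $\bA$ is a star product with a twisted action. Its \emph{classical
action} is $\rho$ modulo $\lambda$, an action of $\g$ by vector fields.

Every derivation of a star product, and every isomorphism $T=\id+O(\lambda)$
between two star products, is a series of differential operators \cite{GR}.
Indeed, by induction the Hochschild coboundary of the $r$-th coefficient is a
symmetric bidifferential cocycle. It is therefore the coboundary of a
differential operator, which differs from that coefficient by a vector field.

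Series $T=\id+O(\lambda)$ of differential operators with $T1=1$ act on quantum
triples by transport of structure. Together with \eqref{eq:inner} they generate
an action of a semidirect product $\mathcal G$, whose elements have a unique
form $a\cdot T$. Triples in the same $\mathcal G$-orbit are called
\emph{equivalent}.

Let $L\to M$ be a complex line bundle. A \emph{deformation of $L$} is a
$\lambda$-adically complete and $\lambda$-torsion-free $(\A',\A)$-bimodule $\E$
such that $\E/\lambda\E$ is the symmetric bimodule $\Gamma^\infty(L)$. We write
$\bA'\sim_L\bA$ if there is an equivariant deformation of $L$. Reducing
\eqref{eq:right} and \eqref{eq:left} modulo $\lambda$ shows that the classical
actions then agree. The next lemma is due to Bursztyn and Waldmann
\cite{BW00,BW04}.

\begin{lemma}\label{lem:line}
Write $\Gamma^\infty(L)=P_0C^\infty(M)^n$ and lift $P_0$ to an idempotent
$P\in M_n(\A)$.
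\begin{enumerate}
\item Every deformation $\E$ of $L$ is an equivalence bimodule. There is an
isomorphism $\E\cong P\A^n$ of right modules which is the identity modulo
$\lambda$.
\item For every equivalence $(\A',\A)$-bimodule there is a diffeomorphism $\Psi$
such that, as a $(\Psi^*\A',\A)$-bimodule, it is a deformation of a line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
By projectivity the identity of $\Gamma^\infty(L)$ lifts to a map $P\A^n\to\E$.
A map of complete torsion-free modules which is bijective modulo $\lambda$ is
bijective. This applies to the lift, and then to the left action
$\A'\to PM_n(\A)P$. The module is full since $\tr P=1+O(\lambda)$ is invertible.
For \textit{ii.)}, an equivalence bimodule is finitely generated and projective,
hence complete and torsion-free. Its classical limit is an invertible
$C^\infty(M)$-bimodule, that is, a line bundle twisted by a diffeomorphism.
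\end{proof}

\begin{proposition}\label{prop:unique}
The relation $\bA'\sim_L\bA$ depends only on the equivalence classes of $\bA'$
and $\bA$. If $\bA'\sim_L\bA$ and $\bA''\sim_L\bA$, then $\bA'$ and $\bA''$ are
equivalent.
\end{proposition}

\begin{proof}
A series $T$ can be absorbed into a module structure, and a cochain $a$ into
$\nabla$ by Lemma~\ref{lem:transport}. For the second claim, identify both
bimodules with $P\A^n$ as right modules by Lemma~\ref{lem:line}. The two left
actions then give an isomorphism $T=\id+O(\lambda)$ from $\A'$ to $\A''$. By
Lemma~\ref{lem:transport}, \textit{ii.)}, we have $\bA''=b\cdot T\cdot\bA'$ for
some $b$.
\end{proof}

\section{The equivariant Kontsevich class}\label{sec:class}

\subsection{Triples as Maurer--Cartan elements}

Let $\Tp$ and $\Dp$ be the graded Lie algebras of multivector fields and of
normalized polydifferential operators, with functions in degree $-1$. The
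Gerstenhaber bracket is
\[
 [P,Q]=P\circ Q-(-1)^{|P||Q|}Q\circ P,\qquad
 P\circ Q=\textstyle\sum_{i\ge0}(-1)^{i|Q|}P\circ_iQ ,
\]
and the Hochschild differential is $[\mu,\cdot\,]$ with $\mu$ the pointwise
product. The Schouten bracket is the one induced on cohomology by the
Hochschild--Kostant--Rosenberg (HKR) map
$\gamma\mapsto\frac1{k!}\gamma(\D f_1,\dots,\D f_k)$. Thus
$[\star,f]=[f,\cdot\,]_\star$ and $[\pi,f]=\{f,\cdot\,\}$, where
$\{f,g\}=\pi(\D f,\D g)$. In both cases we write $\ad f$ for this operator.

A \emph{Poisson triple} $\Pi=(\pi,\rho,\phi)$ consists of a formal Poisson
structure $\pi\in\lambda\Gamma^\infty(\bigwedge^2TM)[[\lambda]]$, a linear map
$\rho$ from $\g$ to the formal series of vector fields preserving $\pi$, and
$\phi\in C^2(\g,C^\infty(M)[[\lambda]])$, subject to \eqref{eq:triple}. The
formal diffeomorphisms $\exp(X)$, with $X$ a series of vector fields of order
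$\lambda$, act on Poisson triples. So do cochains $a$, by \eqref{eq:inner} with
the bracket of $\pi$. We write $\FP(M)$ for the set of orbits.

Consider the graded Lie algebras
\[
 \mathfrak T=C^\bullet(\g,\Tp[[\lambda]])\quad\text{and}\quad
 \mathfrak D=C^\bullet(\g,\Dp[[\lambda]]),
\]
with the total degree. Multilinear operations are extended to them by the
shuffle product and the Koszul sign rule. Let $F^k$ be the sum of the subspaces
$\lambda^jC^p$ with $j+p\ge k$. Only finitely many $p$ occur in each total
degree, so the filtration is complete.

Let $m$ stand for $\star$ or $\pi$, and identify $(m,\rho,\phi)$ with the
element $x=m+\rho-\phi$ of degree one. Sorted by cochain degree, the equation
$\D_\g x+\frac12[x,x]=0$ becomes
\[
 [m,m]=0,\qquad [m,\rho]=0,\qquad R^\rho=\ad\phi,\qquad \D_\rho\phi=0 .
\]
So its solutions are exactly the triples. Put $\D_x=\D_\g+[x,\cdot\,]$. An
element of degree $-1$ is a function $h$. An element of $F^1$ of degree zero is
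a pair $(D,a)$, where $D=O(\lambda)$ is a series of differential operators or
vector fields and $a\in C^1(\g,C^\infty(M)[[\lambda]])$. We have
\begin{equation}\label{eq:dh}
 \D_xh=(\ad h,\ \rho h),
\end{equation}
and the gauge flow $\dot x=-\D_x(D,a)$ reads
\begin{equation}\label{eq:flow}
 \dot m=[D,m],\qquad \dot\rho=[D,\rho]+\ad a,\qquad
 \dot\phi=D\phi+\D_\rho a .
\end{equation}
Here $[D,m](f,g)=Dm(f,g)-m(Df,g)-m(f,Dg)$. The flow of $(D,0)$ is transport by
$\exp(D)$, and the flow of $(0,a)$ is \eqref{eq:inner}. Hence gauge equivalence
is the equivalence of triples defined above, and
$\mathcal G=\exp(F^1\mathfrak D^0)$.

\subsection{Formality}

We use Kontsevich's formality theorem \cite{Ko03} in Dolgushev's global form
\cite{Do}, as presented in \cite[Sect.~2.2]{BDW}. A torsion-free connection
$\nabla^M$ on $M$ determines an $L_\infty$-quasi-isomorphism $K=(K_n)_{n\ge1}$
from $\Tp$ to $\Dp$ with the following properties.
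\begin{itemize}
\item[(K1)] $K_1$ induces the HKR isomorphism. In particular it is the identity
on functions and on vector fields.
\item[(K2)] The construction is local and natural in $\nabla^M$. The $K_n$
commute with restriction to open subsets, with diffeomorphisms intertwining the
connections, and with Lie derivatives along vector fields preserving $\nabla^M$.
\item[(K3)] $K_n(\dots,c)=0$ for constant functions $c$ and $n\ge2$
\cite[Prop.~2.3]{BDW}.
\item[(K4)] Different connections give homotopic $L_\infty$-morphisms \cite{KS}.
\end{itemize}

Fix $\nabla^M$ and an action $\sigma$ of $\g$ which preserves it. \emph{The zero
action always qualifies}, and it is the choice needed for the two theorems. A
non-zero $\sigma$ is used only in Section~\ref{subsec:conn}. By (K2), $K$
extends to a filtered $L_\infty$-morphism
\[
 (\mathfrak T,\ \D_\g+[\sigma,\cdot\,])\longrightarrow
 (\mathfrak D,\ \D_\g+[\mu+\sigma,\cdot\,]).
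\]
For a Poisson triple $\Pi$ we have $\Pi-\sigma\in F^1$, and we put
\begin{align*}
 Q(\Pi)&=\mu+\sigma+\sum_{n\ge1}\frac1{n!}K_n(\Pi-\sigma,\dots,\Pi-\sigma),\\
 Q_\Pi(y)&=\sum_{n\ge0}\frac1{n!}K_{n+1}(\Pi-\sigma,\dots,\Pi-\sigma,y).
\end{align*}
Then $Q(\Pi)$ is a quantum triple. By (K1) its commutator is the bracket of
$\pi$ modulo $\lambda^2$, and its classical action is $\rho$ modulo $\lambda$.
The usual twisting of $L_\infty$-morphisms \cite[App.~B]{BDW} and (K1)--(K3)
give:
\begin{itemize}
\item[(Q1)] $Q_\Pi$ preserves degree and filtration, commutes with restriction
to open subsets, and satisfies $Q_\Pi\,\D_\Pi=\D_{Q(\Pi)}\,Q_\Pi$.
\item[(Q2)] $\frac{\D}{\D t}Q(\Pi_t)=Q_{\Pi_t}(\dot\Pi_t)$ for families which
are polynomial in $t$ modulo each $F^k$.
\item[(Q3)] $Q_\Pi(h)=h+O(\lambda)$ for functions $h$, and $Q_\Pi(c)=c$ for
constants $c$.
\end{itemize}

\begin{proposition}\label{prop:class}
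The map $Q$ induces a bijection from $\FP(M)$ to the equivalence classes of
quantum triples. Denote its inverse by $\kappa_\sigma$. Then $\kappa=\kappa_0$
is independent of $\nabla^M$, and $\kappa(\Psi^*\bA)=\Psi^*\kappa(\bA)$ for all
diffeomorphisms $\Psi$.
\end{proposition}

\begin{proof}
Filter $F^k\mathfrak T$ and $F^k\mathfrak D$ by the cochain degree $p$. This
filtration is finite in each total degree. On its graded pieces $K_1$ is a
quasi-isomorphism, since $\Hom_\R(\bigwedge^p\g,\cdot\,)$ and the passage to
formal series are exact. So $K_1$ is a quasi-isomorphism on every $F^k$. An
$L_\infty$-morphism of complete filtered algebras with this property induces a
bijection on the gauge classes of Maurer--Cartan elements in $F^1$
\cite[Thm.~1.1]{DR}.

For $\sigma=0$ the homotopy from (K4) extends multilinearly to $\mathfrak T$ and
$\mathfrak D$, and homotopic morphisms agree on gauge classes. So $\kappa$ does
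not depend on the connection. Naturality now follows from (K2), applied to
$\nabla^M$ and $\Psi^*\nabla^M$.
\end{proof}

We call $\kappa(\bA)$ the \emph{equivariant Kontsevich class} of $\bA$.

\section{$B$-fields and their quantization}\label{sec:B}

\subsection{The action on Poisson triples}

We write $\pi^\sharp\alpha=\pi(\alpha,\cdot\,)$ and $B^\flat v=B(v,\cdot\,)$.
Let $B\in\Omega^2(M)[[\lambda]]$ be closed. Since $\pi=O(\lambda)$, the operator
$S$ in \eqref{eq:Bfield} exists. The last entry of \eqref{eq:Bfield} is the
cochain $\phi(\xi,\eta)+B(\rho_\xi,S\rho_\eta)$. It is skew because
$B(Sv,w)=B(v,Sw)$, which follows from
\[
 B(\pi^\sharp B^\flat v,w)=-\pi(B^\flat v,B^\flat w)=B(v,\pi^\sharp B^\flat w).
\]
For a series of one-forms $\theta$ put
\begin{equation}\label{eq:sharp}
 \Pi^\sharp\theta=\bigl(\pi^\sharp\theta,\ \theta(\rho)\bigr)\in F^1\mathfrak T^0 .
\end{equation}
By \eqref{eq:dh} we have $\Pi^\sharp\D h=\D_\Pi h$.

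\begin{lemma}\label{lem:Bflow}
For every Poisson triple $\Pi$, the family $\Pi_t=e^{tB}\Pi$ consists of Poisson
triples. On every open set on which $B=\D\theta$ it satisfies
\begin{equation}\label{eq:moser}
 \dot\Pi_t=-\D_{\Pi_t}(\Pi_t^\sharp\theta).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for a Poisson triple, the vector
$-\D_\Pi(\Pi^\sharp\theta)$ is given by
\begin{equation}\label{eq:Bode}
 \dot\pi^\sharp=-\pi^\sharp B^\flat\pi^\sharp,\qquad
 \dot\rho_\xi=-\pi^\sharp B^\flat\rho_\xi,\qquad
 \dot\phi(\xi,\eta)=B(\rho_\xi,\rho_\eta),
\end{equation}
where $B=\D\theta$. This is local and linear in $\theta$, so let
$\theta=f\,\D g$. Then $\Pi^\sharp\theta=(f\ad g,\ f\rho g)$, and
\eqref{eq:flow} gives
\begin{align*}
 \dot\pi(\D u,\D v)&=\{f,u\}\{g,v\}-\{f,v\}\{g,u\},\\
 \dot\rho_\xi&=[f\ad g,\rho_\xi]+\ad(f\rho_\xi g)
   =(\rho_\xi g)\ad f-(\rho_\xi f)\ad g,\\
 \dot\phi(\xi,\eta)&=f\{g,\phi(\xi,\eta)\}+fR^\rho(\xi,\eta)g
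   +(\D f\wedge\D g)(\rho_\xi,\rho_\eta).
\end{align*}
The first two terms in the last line cancel by \eqref{eq:triple}. This is
\eqref{eq:Bode}.

Equation \eqref{eq:Bode} determines its solution from the initial value, order
by order in $\lambda$. The solution is $e^{tB}\Pi$, because
$S_t=(1+t\pi^\sharp B^\flat)^{-1}$ satisfies
$\dot S_t=-S_t\pi^\sharp B^\flat S_t$ and $\frac{\D}{\D t}(tS_t)=S_t^2$.

On the other hand, \eqref{eq:moser} can be solved recursively in the
filtration, with initial value $\Pi$. Along this solution,
$Z=\D_\g\Pi_t+\frac12[\Pi_t,\Pi_t]$ satisfies $\dot Z=-[Z,\Pi_t^\sharp\theta]$,
so $Z$ remains zero. The solution thus consists of Poisson triples. By the first
step it solves \eqref{eq:Bode}, and so it equals $e^{tB}\Pi$. Being a Poisson
triple is a local condition, which completes the proof.
\end{proof}

\subsection{The equivariant bimodule}

We call $B$ \emph{integral with line bundle $L$} if it is the curvature of a
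connection on $L$ plus an exact series. The integral $B$ are exactly those with
$[B]\in2\pi\I\,\HdR^2(M,\Z)$.

\begin{proposition}\label{prop:key}
If $B$ is integral with line bundle $L$, then $Q(e^B\Pi)\sim_LQ(\Pi)$ for every
Poisson triple $\Pi$.
\end{proposition}

\begin{proof}
Choose a locally finite good cover $\{U_\alpha\}$ and trivializations of $L$, so
that sections are families with $s_\beta=s_\alpha e^{c_{\alpha\beta}}$. Here
$c_{\alpha\alpha}=0$, and the numbers
$n_{\alpha\beta\gamma}=c_{\alpha\beta}+c_{\beta\gamma}-c_{\alpha\gamma}$ lie in
$2\pi\I\Z$. Adding a global series of one-forms to the connection forms, we
obtain $\theta_\alpha$ with $\D\theta_\alpha=B$ and
$\theta_\alpha-\theta_\beta=\D c_{\alpha\beta}$.

\emph{Step 1: local generators.} Let $\Pi_t=e^{tB}\Pi$ and
$Q(\Pi_t)=(\star_t,\rho^t,\phi^t)$, with algebra $\A_t$. We compute in the
algebras $C^\infty([0,1]\times U)[[\lambda]]$ with the product $\star_t$, which
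we write as juxtaposition, and we drop the index $t$. Put
\[
 (D_\alpha,a_\alpha)=Q_{\Pi_t}(\Pi_t^\sharp\theta_\alpha),\qquad
 h_{\alpha\beta}=Q_{\Pi_t}(c_{\alpha\beta}),\qquad
 \cD_\alpha=\partial_t-D_\alpha .
\]
These data are polynomial in $t$ in each order of $\lambda$, and
$D_\alpha=O(\lambda)$. By \eqref{eq:moser}, (Q1) and (Q2), the family $Q(\Pi_t)$
follows the gauge flow of $(D_\alpha,a_\alpha)$ over $U_\alpha$. By
\eqref{eq:flow} this says that $\cD_\alpha$ is a derivation and that
\begin{equation}\label{eq:k1}
 [\cD_\alpha,\rho]=\ad a_\alpha,\qquad \cD_\alpha\phi=\D_\rho a_\alpha .
\end{equation}
Applying $Q_{\Pi_t}$ to
$\Pi_t^\sharp(\theta_\alpha-\theta_\beta)=\D_{\Pi_t}c_{\alpha\beta}$, and using
(Q3), we get
\begin{equation}\label{eq:k2}
 \cD_\beta-\cD_\alpha=\ad h_{\alpha\beta},\qquad
 a_\alpha-a_\beta=\rho h_{\alpha\beta},\qquad
 h_{\alpha\beta}+h_{\beta\gamma}-h_{\alpha\gamma}=n_{\alpha\beta\gamma}.
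\end{equation}
Over $U_\alpha\cap U_\beta$ define
$\cD_{\alpha\beta}u=\cD_\alpha u-u\,h_{\alpha\beta}$, so that
$\cD_{\alpha\alpha}=\cD_\alpha$. From \eqref{eq:k1} and \eqref{eq:k2} we obtain
\begin{align}
 \cD_{\alpha\gamma}(uv)&=(\cD_{\alpha\beta}u)v+u(\cD_{\beta\gamma}v)
   +n_{\alpha\beta\gamma}\,uv,\label{eq:k3}\\
 [\cD_{\alpha\beta},\rho]u&=[a_\alpha,u]+u\,\rho h_{\alpha\beta}
   =a_\alpha u-u\,a_\beta .\label{eq:k4}
\end{align}
Modulo $\lambda$ we have $\cD_{\alpha\beta}=\partial_t-c_{\alpha\beta}$. Hence
every equation $\cD_{\alpha\beta}u=w$ has a unique solution with a prescribed
value at $t=0$, found order by order. Define $T_\alpha f$ for
$f\in\A_0(U_\alpha)$, the cochain $b_\alpha$, and $G_{\alpha\beta}$ by
\[
 \cD_\alpha(T_\alpha f)=0,\qquad \cD_\alpha b_\alpha=a_\alpha,\qquad
 \cD_{\alpha\beta}G_{\alpha\beta}=0,
\]
with initial values $f$, $0$ and $1$. Then $T_\alpha=\id+O(\lambda)$ commutes
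with restrictions, and $G_{\alpha\beta}=e^{tc_{\alpha\beta}}+O(\lambda)$.

\emph{Step 2: the local bimodules.} Since $\cD_\alpha$ is a derivation,
$T_\alpha$ is an algebra isomorphism $\A_0(U_\alpha)\to\A_t(U_\alpha)$. We claim
that
\begin{equation}\label{eq:k5}
 T_\alpha(\rho^0f)=\rho(T_\alpha f)-[b_\alpha,T_\alpha f],\qquad
 T_\alpha\phi^0=\phi-\D_\rho b_\alpha+b_\alpha^2 .
\end{equation}
Both identities hold at $t=0$, so it suffices to see that $\cD_\alpha$
annihilates the right-hand sides. For the first this is immediate from
\eqref{eq:k1}. For the second it follows from \eqref{eq:k1} and
\[
 \cD_\alpha(\D_\rho b_\alpha)(\xi,\eta)
 =(\D_\rho a_\alpha)(\xi,\eta)+[a_\alpha(\xi),b_\alpha(\eta)]
  -[a_\alpha(\eta),b_\alpha(\xi)]
 =\bigl(\D_\rho a_\alpha+\cD_\alpha(b_\alpha^2)\bigr)(\xi,\eta).
\]
Equation \eqref{eq:k5} says that $T_\alpha$ transports $(\rho^0,\phi^0)$ to
$(-b_\alpha)\cdot(\rho,\phi)$. By Lemma~\ref{lem:transport}, \textit{iii.)}, the
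left module $\A_t(U_\alpha)$ is therefore an equivariant
$(\A_t(U_\alpha),\A_0(U_\alpha))$-bimodule for
\begin{equation}\label{eq:local}
 x\cdot f=x\,T_\alpha f\quad\text{and}\quad\nabla x=\rho x+x\,b_\alpha .
\end{equation}

\emph{Step 3: compatibility on overlaps.} We claim that
\begin{align}
 G_{\alpha\beta}G_{\beta\gamma}&=e^{tn_{\alpha\beta\gamma}}G_{\alpha\gamma},
   \label{eq:g1}\\
 (T_\alpha f)\,G_{\alpha\beta}&=G_{\alpha\beta}\,(T_\beta f),\label{eq:g2}\\
 \rho G_{\alpha\beta}&=b_\alpha G_{\alpha\beta}-G_{\alpha\beta}b_\beta .
   \label{eq:g3}
\end{align}
All three hold at $t=0$. By \eqref{eq:k3}, both sides of \eqref{eq:g1} solve
$\cD_{\alpha\gamma}u=n_{\alpha\beta\gamma}u$, and both sides of \eqref{eq:g2}
solve $\cD_{\alpha\beta}u=0$. By \eqref{eq:k4} and \eqref{eq:k3}, the operator
$\cD_{\alpha\beta}$ maps both sides of \eqref{eq:g3} to
$a_\alpha G_{\alpha\beta}-G_{\alpha\beta}a_\beta$. Uniqueness of solutions
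proves the claim.

\emph{Step 4: gluing.} Set $t=1$. By integrality, \eqref{eq:g1} is now a cocycle
condition. Let
\[
 \E=\bigl\{(x_\alpha)\in\textstyle\prod_\alpha\A_1(U_\alpha)\ \big|\
 x_\beta=x_\alpha G_{\alpha\beta}\text{ on }U_\alpha\cap U_\beta\bigr\}.
\]
It is a left $\A_1$-module. By \eqref{eq:g2} and \eqref{eq:g3} the operations
\eqref{eq:local} preserve $\E$, so it is an equivariant $(\A_1,\A_0)$-bimodule.

As the kernel of a map between complete torsion-free modules, $\E$ is complete
and torsion-free, and $\E/\lambda\E$ embeds into $\Gamma^\infty(L)$. The
embedding is onto. Indeed, for a section $(s_\alpha)$ and a partition of unity
$\{\chi_\gamma\}$ subordinate to the cover, the family
$x_\alpha=\sum_\gamma(\chi_\gamma s_\gamma)\star_1G_{\gamma\alpha}$ lies in $\E$
and lifts the section. Finally, the classical limit is symmetric because
$T_\alpha=\id+O(\lambda)$.
\end{proof}

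\begin{corollary}\label{cor:action}
For integral $B$, the class of $e^B\Pi$ depends only on $[B]$ and on the class
of $\Pi$. This defines an action of $2\pi\I\,\HdR^2(M,\Z)$ on $\FP(M)$. If $B$
is integral with line bundle $L$, then
\[
 \bA'\sim_L\bA\quad\Longleftrightarrow\quad
 \kappa_\sigma(\bA')=e^B\kappa_\sigma(\bA).
\]
\end{corollary}

\begin{proof}
Cohomologous forms are integral with the same line bundle. So the first and the
last claim follow from Propositions~\ref{prop:key}, \ref{prop:unique} and
\ref{prop:class}. The group law holds because the tensor product of equivariant
deformations of $L$ and $L'$ is one of $L\otimes L'$.
\end{proof}

\section{Equivariant Morita equivalence of star products}\label{sec:EME}

\subsection{The ring-theoretic classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}, i.)]
By Lemma~\ref{lem:line}, $\bA'$ and $\bA$ are equivariantly Morita equivalent
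iff $\Psi^*\bA'\sim_L\bA$ for some diffeomorphism $\Psi$ and some line bundle
$L$. By Corollary~\ref{cor:action} this holds iff
\begin{equation}\label{eq:mainsigma}
 \kappa_\sigma(\Psi^*\bA')=e^B\kappa_\sigma(\bA)
\end{equation}
for some $\Psi$ and some integral $B$. For $\sigma=0$,
Proposition~\ref{prop:class} turns this into \eqref{eq:main}. Neither
equivalences nor $e^B$ change $\pi$ modulo $\lambda^2$ or $\rho$ modulo
$\lambda$. This gives the assertion about $\Psi$.
\end{proof}

\begin{corollary}\label{cor:orbits}
Consider all algebras with a twisted $\g$-action whose underlying algebra is
Morita equivalent to a star product algebra on $M$. Their equivariant Morita
equivalence classes are in bijection with the orbits of
$\operatorname{Diff}(M)\ltimes2\pi\I\,\HdR^2(M,\Z)$ on $\FP(M)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:transport}, each such algebra is equivariantly Morita
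equivalent to a quantum triple. Now apply Theorem~\ref{thm:main}, \textit{i.)},
and Proposition~\ref{prop:class}.
\end{proof}

In particular this covers all $\g$-actions on the deformations $PM_n(\A)P$ of
$\Gamma^\infty(\End E)$, for a vector bundle $E$ of any positive rank.

\subsection{Hermitian star products}

The \emph{conjugate} $\cc\bA$ of a quantum triple has the product
$(f,g)\mapsto\cc{\cc g\star\cc f}$, the derivations $f\mapsto\cc{\rho_\xi\cc f}$
and the cochain $-\cc\phi$. We call $\bA$ \emph{Hermitian} if $\cc\bA=\bA$. A
Hermitian star product which is invariant under real vector fields is an
example.

Recall from \cite{JW,JNSW} that an equivariant $^*$-equivalence bimodule carries
full inner products $\langle\cdot,\cdot\rangle$ and
$\langle\cdot,\cdot\rangle'$, with values in the right and the left algebra,
such that $\langle x,y\rangle'z=x\langle y,z\rangle$ and
\begin{equation}\label{eq:metric}
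 \rho_\xi\langle x,y\rangle=\langle\nabla_\xi x,y\rangle+\langle x,\nabla_\xi y\rangle,
 \qquad
 \rho'_\xi\langle x,y\rangle'=\langle\nabla_\xi x,y\rangle'+\langle x,\nabla_\xi y\rangle' .
\end{equation}
It is \emph{strong} if both inner products are completely positive. The second
equation in \eqref{eq:metric} follows from the first by applying $\nabla_\xi$ to
$\langle x,y\rangle'z=x\langle y,z\rangle$.

\begin{lemma}\label{lem:real}
If two Hermitian triples are equivalent, they are related by an element
$a\cdot T\in\mathcal G$ with $\cc T=T$ and $\cc a=-a$.
\end{lemma}

\begin{proof}
The map $j(a\cdot T)=(-\cc a)\cdot\cc T$ is an involutive automorphism of
$\mathcal G$, and $\cc{g\cdot\bA}=j(g)\cdot\cc\bA$. Suppose that $\bA$ and
$g\cdot\bA$ are Hermitian. Then $k=g^{-1}j(g)$ fixes $\bA$, and $j(k)=k^{-1}$.
Write $k=\exp Z$ with $Z\in F^1\mathfrak D^0$. In each order of $\lambda$, the
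triple $\exp(sZ)\cdot\bA$ is polynomial in $s$. It equals $\bA$ for $s\in\Z$,
hence for all $s$. So $g'=g\exp(Z/2)$ satisfies $g'\cdot\bA=g\cdot\bA$ and
$j(g')=g\exp(Z)\exp(-Z/2)=g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ii.)]
Strong equivalence implies $^*$-equivalence, which implies ring-theoretic
equivalence. Conversely, let $\bA'$ and $\bA$ be Hermitian and equivariantly
Morita equivalent. After pulling back $\bA'$ we have $\bA'\sim_L\bA$. In
Lemma~\ref{lem:line} we can choose $P=P^*$ \cite{BW00}. So $\E=P\A^n$, and the
left action is an isomorphism $\ell\colon\A'\to\B=PM_n(\A)P$. We first construct
the inner products, following the non-equivariant argument of \cite{BW00,BW02}.

The formula $N(f)=\ell^{-1}(\ell(\cc f)^*)$ defines an automorphism
$N=\id+O(\lambda)$ of $\A'$ with $\cc N=N^{-1}$. Then
$N^{1/2}=\exp(\frac12\log N)$ is an automorphism as well, and
$\ell\circ N^{1/2}$ is a $^*$-isomorphism. We use the latter as the left action
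and identify $\A'$ with $\B$.

Put $\langle x,y\rangle=x^*y$ and $\langle x,y\rangle'=xy^*$. The columns $p_r$
of $P$ satisfy $\sum_rp_rp_r^*=P$ and $\sum_rp_r^*p_r=\tr P=1+O(\lambda)$, so
both inner products are full. The matrix $(x_i^*x_j)$ is a sum of Hermitian
squares, hence positive. The elements $q_r=p_r(\tr P)^{-1/2}$ satisfy
$\sum_rq_r^*q_r=1$. Therefore $x_ix_j^*=\sum_r(x_iq_r^*)(x_jq_r^*)^*$, and this
matrix over $\B$ is positive, too. Thus $\E$ is a strong equivalence bimodule.

The connection $\nabla_\xi=P\circ\rho_\xi$ satisfies the first equation in
\eqref{eq:metric}. Let $\bA''=(\star',\rho'',\phi'')$ be the triple which it
defines by Lemma~\ref{lem:transport}. By \eqref{eq:metric},
$\rho''_\xi=[\nabla_\xi,\cdot\,]$ commutes with taking adjoints, and
\[
 \langle R^\nabla x,y\rangle+\langle x,R^\nabla y\rangle
 =[\phi,\langle x,y\rangle]
 =-\langle x\phi,y\rangle-\langle x,y\phi\rangle .
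\]
By \eqref{eq:curv} this means $\cc{\phi''}=-\phi''$. So $\bA''$ is Hermitian and
equivariantly strongly Morita equivalent to $\bA$.

By Proposition~\ref{prop:unique}, $\bA''$ is equivalent to $\bA'$. By
Lemma~\ref{lem:real}, $\bA'=a\cdot T\cdot\bA''$ with $T$ real and $\cc a=-a$.
Transport the left action along the $^*$-isomorphism $T$, and add left
multiplication by $a$ to $\nabla$. Since $a$ is anti-Hermitian,
\eqref{eq:metric} is preserved. The result is an equivariant strong equivalence
bimodule for $\bA'$ and $\bA$.
\end{proof}

\subsection{The symplectic case}

Let $\star$ quantize a symplectic form, put $\Bbbk=\lambda^{-1}\C[[\lambda]]$,
and let $\{U_\alpha\}$ be a good cover. On a contractible open set $U$, every
derivation of $\A(U)$ is of the form $\ad J$ with $J\in\lambda^{-1}\A(U)$, and
$J$ is unique up to a constant in $\Bbbk$ \cite{BCG}. Choose
$J_\alpha\in C^1(\g,\lambda^{-1}\A(U_\alpha))$ with $\rho=\ad J_\alpha$, and put
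\begin{equation}\label{eq:kz}
 k_{\alpha\beta}=J_\alpha-J_\beta,\qquad z_\alpha=\D_\g J_\alpha+J_\alpha^2-\phi .
\end{equation}
Both $(\rho,\phi)$ and $(\rho,\phi+z_\alpha)=J_\alpha\cdot(0,0)$ satisfy
\eqref{eq:triple}. Hence $z_\alpha$ is central and $\D_\g z_\alpha=0$. So $k$
and $z$ take values in $\Bbbk$, and $z_\alpha-z_\beta=\D_\g k_{\alpha\beta}$.
Another choice $J_\alpha+n_\alpha$, with $n_\alpha\in C^1(\g,\Bbbk)$, adds
$(n_\alpha-n_\beta,\ \D_\g n_\alpha)$ to $(k,z)$. We thus obtain a class of
degree two of the double complex $\check C^q(\{U_\alpha\},C^p(\g,\Bbbk))$,
$p\ge1$. By the K\"unneth formula it is an element
\[
 e(\bA)\in\mathrm H^1\bigl(\g,\mathrm H^1(M,\Bbbk)\bigr)\oplus\mathrm H^2(\g,\Bbbk),
\]
and it is compatible with refinements of the cover. For $\phi=0$ it vanishes iff
$\rho=\ad J$ for a Lie algebra homomorphism $J\colon\g\to\lambda^{-1}\A$, that
is, iff there is a quantum momentum map $\I\lambda J$. An equivalence
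$a\cdot T$ replaces $J_\alpha$ by $TJ_\alpha+a$ and does not change $(k,z)$.

\begin{lemma}\label{lem:e}
If $\bA'\sim_L\bA$, then $e(\bA')=e(\bA)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:action} we may assume $\bA=Q(\Pi)$ and $\bA'=Q(e^B\Pi)$.
We use the notation from the proof of Proposition~\ref{prop:key} at $t=1$. By
\eqref{eq:k5} we have $\bA'=b_\alpha\cdot T_\alpha\cdot\bA$ over $U_\alpha$. So
we can take $J'_\alpha=T_\alpha J_\alpha+b_\alpha$, and then
$z'_\alpha=z_\alpha$. The connection \eqref{eq:local} becomes
$\nabla x=J'_\alpha x-x\cdot J_\alpha$. Comparing the two expressions on an
overlap gives $k'_{\alpha\beta}x=x\cdot k_{\alpha\beta}$ for all local sections
$x$. Hence $k'=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
By \cite{BW02}, a deformation of some line bundle into an $(\A',\A)$-bimodule
exists iff $c(\star')-c(\star)\in2\pi\I\,\HdR^2(M,\Z)$. Together with
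Lemmas~\ref{lem:line} and \ref{lem:e} this shows that the conditions are
necessary.

Conversely, assume the conditions and replace $\bA'$ by $\Psi^*\bA'$. Choose a
deformation of a line bundle $L$ and transport $(\rho,\phi)$ to $\A'$. This
gives $\bA''=(\star',\rho'',\phi'')$ with $\bA''\sim_L\bA$. Then $\bA''$ and
$\bA'$ have the same classical action, and $e(\bA'')=e(\bA')$ by
Lemma~\ref{lem:e}. So we can choose $J'_\alpha$ and $J''_\alpha$ with the same
$(k,z)$. The differences $J'_\alpha-J''_\alpha$ glue to a cochain
$u\in C^1(\g,\lambda^{-1}\A')$, and \eqref{eq:kz} gives
\begin{equation}\label{eq:u}
 \rho'=\rho''+\ad u,\qquad \phi'=\phi''+\D_{\rho''}u+u^2 .
\end{equation}
Write $u=\lambda^{-1}u_{-1}+a$ with $a\in C^1(\g,\A')$. Since the classical
actions agree, $u_{-1}$ has vanishing Hamiltonian vector fields, so it is
constant. The pole of the second equation in \eqref{eq:u} now gives
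$\D_\g u_{-1}=0$. Therefore \eqref{eq:u} also holds with $a$ in place of $u$.
Thus $\bA'=a\cdot\bA''$, and $\bA'\sim_L\bA$.
\end{proof}

\begin{remark}\label{rem:JNSW}
Suppose that the action $\sigma_\xi=-\Lie_{X_\xi}$ preserves a connection. Then
every invariant star product is invariantly equivalent to a Fedosov product with
an invariant series of closed two-forms $\Omega$ \cite{BBG}. By \cite{MBN}, the
local solutions of $\D I_\alpha(\xi)=\iota_{X_\xi}(\omega+\Omega)$ satisfy
$\sigma_\xi=\frac1{\I\lambda}\ad I_\alpha(\xi)$. Hence $\I\lambda\,e$ is
represented by
\[
 \bigl(I_\alpha-I_\beta,\ \ (\omega+\Omega)(X_\xi,X_\eta)-I_\alpha([\xi,\eta])\bigr).
\]
This class is linear in $\omega+\Omega$, and it is the obstruction to extending
that form to a closed equivariant form. So two such products have the same $e$
iff $\Omega'-\Omega$ extends. Theorems~\ref{thm:symplectic} and \ref{thm:main},
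\textit{ii.)}, therefore give \cite[Thm.~1.1]{JNSW}, with the condition on
equivariant cohomology read in each order of $\lambda$.
\end{remark}

\subsection{The role of invariant connections}\label{subsec:conn}

We first note that the hypothesis of an invariant connection excludes natural
examples.

\begin{example}\label{ex:noconn}
A vector field which preserves a connection on a connected manifold is
determined by its one-jet at a point. So there is no invariant connection if
some non-zero vector field of the action vanishes to second order somewhere.
This is the case for $\mathfrak{sl}_2(\R)$ acting on the second factor of
$\R^2\times\R P^1$, although the Weyl product of the first factor is invariant.
It is also the case for the Lie algebra of all vector fields on a manifold $N$,
acting on $T^*N$. This action deforms to an action on the standard-ordered star
product, by commutators with the functions linear in the momenta.
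\end{example}

Now let $\sigma$ preserve a connection, which we may take to be torsion-free.
Symmetrized covariant derivatives identify $\Dp$ equivariantly with sections of
tensor bundles, on which the Hochschild differential acts fibrewise and
$\mathrm{GL}$-equivariantly. By complete reducibility the HKR map has an
equivariant homotopy inverse. So $K$ restricts to a quasi-isomorphism between
the invariants, compare \cite{Do}. Consequently every invariant star product is
invariantly equivalent to the quantization $\star_\pi$ of an invariant formal
Poisson structure $\pi$. We say that $\pi$ \emph{represents} it. By definition,
$Q(\pi,\sigma,0)=(\star_\pi,\sigma,0)$.

\begin{proposition}\label{prop:conn}
Let $\star$ and $\star'$ be invariant, and let $\pi$ represent $\star$.
\begin{enumerate}
\item They are equivariantly Morita equivalent iff there are an equivariant
diffeomorphism $\Psi$ and an integral $B$ such that $(\pi',\sigma,0)$ is
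equivalent to $e^B(\pi,\sigma,0)$, where $\pi'$ represents $\Psi^*\star'$.
\item This holds in particular if $\pi'$ is invariantly equivalent to $\pi^B$
for an integral $B$ which extends to a closed equivariant form, that is,
\begin{equation}\label{eq:naive}
 B^\flat\sigma_\xi=\D u(\xi)\quad\text{and}\quad
 B(\sigma_\xi,\sigma_\eta)=-u([\xi,\eta])
\end{equation}
for some $u\in C^1(\g,C^\infty(M)[[\lambda]])$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part is \eqref{eq:mainsigma}. For the second, \eqref{eq:naive} shows
that $B$ is invariant and that $\D_\sigma u=-B(\sigma,\sigma)$. From
$S=1-(\pi^B)^\sharp B^\flat$ we get
\[
 S\sigma_\xi=\sigma_\xi-(\pi^B)^\sharp\D u(\xi),\qquad
 B(\sigma_\xi,S\sigma_\eta)=B(\sigma_\xi,\sigma_\eta)+\pi^B(\D u(\xi),\D u(\eta)).
\]
Hence $e^B(\pi,\sigma,0)=(-u)\cdot(\pi^B,\sigma,0)$.
\end{proof}

The condition in \textit{ii.)} is the literal translation of
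\cite[Thm.~1.1]{JNSW} to Poisson manifolds. It is not necessary, even for a
one-parameter group of isometries of a flat torus.

\begin{example}\label{ex:torus}
Let $M=\R^4/\Z^4$ with the flat connection. Choose real constant vector fields
$v,w$ such that $b(v,w)\neq0$ for every non-zero constant two-form $b$ with
integer coefficients. Almost every pair has this property. Put
\[
 \pi=\I\lambda\,v\wedge w\quad\text{and}\quad
 B=2\pi\I\,(\D x^1\wedge\D x^2+\D x^3\wedge\D x^4).
\]
Let $\g=\R$ act by a constant vector field $\sigma\ne0$ with
$B(\sigma,v)=B(\sigma,w)=0$. For any series of two-forms $B'$ we have
\begin{equation}\label{eq:torus}
 \pi^{B'}=\bigl(1-\I\lambda B'(v,w)\bigr)^{-1}\pi .
\end{equation}
Since $\pi^\sharp B^\flat\sigma=0$ and $\dim\g=1$, we get
$e^B(\pi,\sigma,0)=(\pi^B,\sigma,0)$. So the invariant star products $\star_\pi$
and $\star_{\pi^B}$ are equivariantly Morita equivalent.

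Suppose that the condition in \textit{ii.)} holds for them, with some $\Psi$ and
some integral $B'=B'_0+O(\lambda)$. Forgetting the action and using the
naturality of the Kontsevich class, we obtain
$\Psi^*\pi^B=\exp(\Lie_X)\pi^{B'}$ with $X=\lambda X_1+O(\lambda^2)$. The first
order shows that $\Psi$ preserves $v\wedge w$, so $\Psi^*\pi^B=\pi^B$. By
\eqref{eq:torus} the second order reads
\[
 \I\,(B-B'_0)(v,w)\ v\wedge w=\Lie_{X_1}(v\wedge w).
\]
Now average over the torus. The right-hand side averages to zero. The average
$\tilde B$ of $B'_0$ is the constant form cohomologous to it, so it is $2\pi\I$
times a form with integer coefficients. We get $(B-\tilde B)(v,w)=0$, and hence
$\tilde B=B$ by the choice of $v$ and $w$. By \eqref{eq:naive} the one-form
$B'_0(\sigma,\cdot\,)$ is exact, so its average $B(\sigma,\cdot\,)$ vanishes.
This is impossible, since $B$ is non-degenerate.

The curvature of an invariant connection on a line bundle has an exact
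contraction with $\sigma$. The same argument therefore shows that no line bundle
underlying an equivariant equivalence bimodule between these two star products
admits an invariant connection.
\end{example}

\end{document}
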